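\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\slrk}{\mathrm{slrk}}
\newcommand{\Gr}{\mathrm{Gr}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Slice rank and generic linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Flavi, Gesmundo, Oneto and Ventura that a generic restriction to $14$ variables detects whether a cubic form has slice rank two. The proof consists of two dimension counts. It shows, in every degree, that slice rank at most $r$ is detected in $\binom{r+2}{2}$ variables, so that $14$ can be replaced by $6$. For cubics, one further observation lowers the bound to $\binom{r+1}{2}+2$. When $r=2$ this is the optimal value $5$, conjectured by the same authors.
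\end{abstract}

\maketitle

\section{Introduction}

Linear spaces on a hypersurface correspond to additive decompositions of its equation. The \emph{slice rank} $\slrk(f)$ of a complex form $f$ of degree $d$ is the least number of summands in a decomposition
\[
f=\ell_1h_1+\cdots+\ell_rh_r, \qquad \deg \ell_i=1,\quad \deg h_i=d-1 .
\]
Slice rank does not increase under restriction to a linear subspace. Conversely, it follows from topological noetherianity, proved for cubics in \cite{DES17} and in general in \cite{Dra19}, that the condition $\slrk(f)\leq r$ can be tested on subspaces whose dimension depends only on $d$ and $r$. Noetherianity does not supply a value for this dimension, and the case $(d,r)=(3,2)$ was singled out in \cite[Example~1.4.1]{BDV24}. Flavi, Gesmundo, Oneto and Ventura obtained the following bound.

\begin{theorem}[{\cite[Theorem~5.1]{FGOV25}}]\label{thm: fourteen}
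Let $f\in S^3V$ be an irreducible cubic, where $\dim V\geq 14$. Then these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\slrk(f)=2$;
\item $\slrk(f|_E)=2$ for a generic $14$-dimensional subspace $E\subseteq V^*$;
\item $\slrk(f|_E)\leq 2$ for every $14$-dimensional subspace $E\subseteq V^*$.
\end{enumerate}
\end{theorem}

In fewer than $14$ variables one takes $E=V^*$, and there is nothing to prove. We make two contributions.
\begin{itemize}[leftmargin=\parindent]
\item We give an elementary proof of Theorem~\ref{thm: fourteen}. In a minimal counterexample, every hyperplane section contains a large linear space, so the hypersurface carries many such spaces. On the other hand, cutting with tangent spaces shows that a variety cannot carry many linear spaces of the largest dimension. The argument applies to every degree and every $r$, and requires only $\binom{r+2}{2}$ variables. See Theorem~\ref{thm: reduction}.
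\item For cubics, we improve the bound to $\binom{r+1}{2}+2$. This proves the case $r=2$ of \cite[Conjecture~5.6]{FGOV25}, which predicts the bound $2r+1$. See Theorem~\ref{thm: cubics}. This refinement is not needed for Theorem~\ref{thm: fourteen}.
\end{itemize}

The proof in \cite{FGOV25} distinguishes cases according to the dimensions of a component of the singular locus and of its secant variety. It uses Bertini's Theorem, the classification of the extremal varieties in Palatini's Lemma, and determinantal equations of degree $60$ established with computer assistance. None of these enters our proof, whose only tools are the theorem on the dimension of fibers, the closedness of projective morphisms and the existence of smooth points.

The closest other results that we know are those of Kazhdan and Polishchuk \cite{KP21} and of Polishchuk and Wang \cite{PW22}, who bound the codimension of the intersection of all the largest linear spaces on a cubic. The case analysis of cubics of slice rank three in \cite{PW22} can also be used to obtain Theorem~\ref{thm: fourteen}, with $12$ variables; see Remark~\ref{rmk: PW}. For tensors, small coordinate restrictions retaining a fixed fraction of the slice rank are found in \cite{Met26}, whereas here the rank has to be preserved exactly.

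Studying a family of linear spaces through those of its members that contain a given point, all of which lie in the tangent space at that point, is a classical method. It underlies the work of B.~Segre \cite{Seg48} and Rogora \cite{Rog94} on varieties with many linear spaces; see also \cite{LR05}. Our Lemma~\ref{lem: upper} iterates this idea, and its case $r=1$ is well known. We do not use any of the results of these papers.

\section{Preliminaries}\label{sec: preliminaries}

Let $V$ be a finite-dimensional complex vector space and let $d\geq 2$. We regard $f\in S^dV$ as a polynomial on $V^*$, and write $Z(f)\subseteq\bbP V^*$ for its zero set. Varieties are projective and reduced, but may be reducible. A \emph{$k$-plane} is a projective linear space of dimension $k\geq0$. If $p$ is a smooth point of an irreducible variety $Y$, then $T_pY$ denotes the embedded tangent space. It is a linear space of dimension $\dim Y$, and it contains every linear space $L$ with $p\in L\subseteq Y$.

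\subsection{Slice rank}
The ideal of a linear subspace of codimension $r$ is generated by $r$ linear forms. This gives the usual description of slice rank, as in \cite[Proposition~2.2]{DES17}:
\begin{equation}\label{eq: slice}
\slrk(f)\leq r \iff f \text{ vanishes on a linear subspace of codimension at most } r.
\end{equation}
Consequently, for $r\leq m\leq\dim V$, the set
\begin{equation}\label{eq: closed}
\{E\in\Gr(m,V^*) : \slrk(f|_E)\leq r\}
\end{equation}
is closed in the Grassmannian of $m$-dimensional subspaces. Indeed, it is the image of the projective variety of pairs $W\subseteq E$ with $\dim W=m-r$, $\dim E=m$ and $f|_W=0$.

\subsection{Families of linear spaces}
The $k$-planes contained in a variety $X$ form a closed subset $F_k(X)$ of a Grassmannian, called the \emph{Fano variety}. Let $F$ be an irreducible component of $F_k(X)$ and let $Y\subseteq X$ be the union of its members. The incidence variety $\{(p,L): p\in L,\ L\in F\}$ is a $\bbP^k$-bundle over $F$, so it is irreducible of dimension $\dim F+k$. It maps onto $Y$, which is therefore closed and irreducible. The fiber over $p$ is
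\[
F_p=\{L\in F: p\in L\},
\]
and the theorem on the dimension of fibers gives
\begin{equation}\label{eq: fiber}
\dim F\leq \dim F_p+\dim Y-k \qquad\text{for every } p\in Y.
\end{equation}

\section{A reduction for forms of bounded slice rank}\label{sec: reduction}

In this section we prove the following result and deduce Theorem~\ref{thm: fourteen} from it.

\begin{theorem}\label{thm: reduction}
Let $f\in S^dV$, let $r\geq 0$ and let $\binom{r+2}{2}\leq m\leq\dim V$. Then these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\slrk(f)\leq r$;
\item $\slrk(f|_E)\leq r$ for a generic $m$-dimensional subspace $E\subseteq V^*$;
\item $\slrk(f|_E)\leq r$ for every $m$-dimensional subspace $E\subseteq V^*$.
\end{enumerate}
\end{theorem}

The proof compares an upper and a lower bound for the dimension of a Fano variety.

\begin{lemma}\label{lem: upper}
Let $k,r\geq0$. If a variety $X$ of dimension at most $k+r$ contains no $(k+1)$-plane, then $\dim F_k(X)\leq\binom{r+1}{2}$.
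\end{lemma}

\begin{proof}
We use induction on $r$. Let $F$ be an irreducible component of $F_k(X)$ and let $Y$ be the union of its members. If $\dim Y=k$, then $Y$ is a $k$-plane and $F$ is a point. In particular, this settles the case $r=0$.

Suppose that $\dim Y>k$. Then $Y$ is not a linear space, because $X$ contains no $(k+1)$-plane. Hence, for a smooth point $p$ of $Y$, the intersection $X'=Y\cap T_pY$ is a proper closed subset of $Y$, and $\dim X'\leq k+r-1$. Every member of $F_p$ lies in $X'$, so $\dim F_p\leq\binom r2$ by the induction hypothesis. By \eqref{eq: fiber},
\[
\dim F\leq\binom r2+r=\binom{r+1}{2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: lower}
Let $k,r\geq 0$ and let $g$ be a form on a vector space $E$ of dimension $k+r+2$. Assume that $\slrk(g)>r$, and that $\slrk(g|_H)\leq r$ for every hyperplane $H\subseteq E$. Then $X=Z(g)\subseteq\bbP E$ has dimension $k+r$, contains no $(k+1)$-plane, and satisfies
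\[
\dim E\leq\dim F_k(X)+r+1.
\]
\end{lemma}

\begin{proof}
Since $g\neq0$, we have $\dim X=k+r$. By \eqref{eq: slice}, $X$ contains no $(k+1)$-plane, while every hyperplane of $\bbP E$ contains a $k$-plane of $X$. Thus the variety of pairs
\[
J=\{(L,H): L\in F_k(X),\ H\subseteq E \text{ a hyperplane},\ L\subseteq \bbP H\}
\]
maps onto the space of all hyperplanes, which has dimension $\dim E-1$. The hyperplanes through a fixed $k$-plane form a $\bbP^r$. Therefore $\dim E-1\leq\dim J=\dim F_k(X)+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: reduction}]
Restricting a decomposition of $f$ shows that (i) implies (ii), and (ii) implies (iii) because the set \eqref{eq: closed} is closed.

Assume (iii), and suppose that $\slrk(f)>r$. Choose a subspace $E\subseteq V^*$ of minimal dimension with $\slrk(f|_E)>r$. By (iii), $E$ lies in no $m$-dimensional subspace, so $\dim E>m\geq r+1$. Write $\dim E=k+r+2$ with $k\geq0$. By minimality, Lemma~\ref{lem: lower} applies to $g=f|_E$. Together with Lemma~\ref{lem: upper}, it gives
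\[
\dim E\leq\binom{r+1}{2}+r+1=\binom{r+2}{2}\leq m,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fourteen}]
As $f$ is irreducible, $\slrk(f)\geq2$. By Theorem~\ref{thm: reduction}, the closed set \eqref{eq: closed} with $(r,m)=(1,14)$ is not the whole Grassmannian, so $\slrk(f|_E)\geq2$ for generic $E$. Hence the equalities in (i) and (ii) can be replaced by $\slrk(f)\leq 2$ and $\slrk(f|_E)\leq2$. The statement is now Theorem~\ref{thm: reduction} with $(r,m)=(2,14)$, which applies because $\binom42=6\leq14$.
\end{proof}

\begin{remark}\label{rmk: PW}
Polishchuk and Wang show that, for a cubic of slice rank three, the subspaces of codimension three on which it vanishes have an intersection of codimension at most $12$ \cite[Section~4]{PW22}. If $g$ is a cubic as in Lemma~\ref{lem: lower} with $r=2$, then it has slice rank three and every hyperplane of $E$ contains one of these subspaces. Their intersection is then zero, so their result gives $\dim E\leq12$. Lemma~\ref{lem: upper} avoids their case analysis because it bounds only the dimension of the family, and does not need the relative position of its members.
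\end{remark}

\section{A sharper reduction for cubics}\label{sec: cubics}

Lemma~\ref{lem: upper} is sharp: the $r$-planes on a smooth quadric of dimension $2r$ form a variety of dimension $\binom{r+1}{2}$. For cubic hypersurfaces, however, the first step of its proof can be improved.

\begin{theorem}\label{thm: cubics}
If $d=3$ and $r\geq2$, then the three conditions of Theorem~\ref{thm: reduction} are equivalent whenever $\binom{r+1}{2}+2\leq m\leq\dim V$. In particular, a cubic in at least five variables has slice rank at most two if and only if its generic restriction to five variables does.
\end{theorem}

\begin{lemma}\label{lem: cubic upper}
Let $k\geq0$ and $r\geq2$. Let $g$ be a cubic form such that $X=Z(g)\subseteq\bbP^{k+r+1}$ contains no $(k+1)$-plane. Then $\dim F_k(X)\leq\binom r2+1$.
\end{lemma}

\begin{proof}
Since $r\geq 2$, the form $g$ vanishes on no linear space of codimension at most two. A cubic form which is zero or reducible vanishes on a hyperplane. Hence $g$ and its restrictions to all hyperplanes are irreducible.

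Near a smooth point, in suitable affine coordinates, $X$ is the graph of a holomorphic function. As $X$ is irreducible and is not a hyperplane, some second directional derivative of this function is nonzero somewhere. This gives a smooth point $p\in X$ and a line $\ell\subseteq T_pX$ through $p$ such that $g|_\ell$ vanishes at $p$ to order exactly two. Let $q\neq p$ be the remaining zero of $g|_\ell$. Then $q\in X\cap T_pX$. Since $\ell\not\subseteq X$, no linear space in $X$ contains both $p$ and $q$.

Let $F$ be an irreducible component of $F_k(X)$ and let $Y$ be the union of its members. If $Y\neq X$, then $\dim Y\leq k+r-1$, and Lemma~\ref{lem: upper} applied to $Y$ gives $\dim F\leq\binom r2$. If $Y=X$, let $C$ be the union of the members of $F_p$. It is a closed subset of $X\cap T_pX$ which misses $q$. As $X\cap T_pX$ is irreducible of dimension $k+r-1$, we get $\dim C\leq k+r-2$. Lemma~\ref{lem: upper} applied to $C$, together with \eqref{eq: fiber}, yields
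\[
\dim F\leq\binom{r-1}{2}+r=\binom r2+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cubics}]
Repeat the proof of Theorem~\ref{thm: reduction} with Lemma~\ref{lem: cubic upper} in place of Lemma~\ref{lem: upper}. The final inequality becomes
\[
\dim E\leq\binom r2+1+(r+1)=\binom{r+1}{2}+2\leq m.\qedhere
\]
\end{proof}

It follows that set-theoretic equations for the cubics of slice rank at most two in $S^3\bbC^5$, pulled back along all linear maps $V\to\bbC^5$, cut out the corresponding locus in $S^3V$. Five variables are necessary. Every cubic surface contains a line, so every cubic in at most four variables has slice rank at most two. On the other hand, a smooth cubic threefold has slice rank at least three, because $\ell_1h_1+\ell_2h_2$ is singular at the common zeros of $\ell_1,\ell_2,h_1,h_2$ in $\bbP^4$.

For $r\geq3$, our bound exceeds the value $2r+1$ of \cite[Conjecture~5.6]{FGOV25}, and we do not settle the conjecture in that range. In the first such case, $r=3$, Theorem~\ref{thm: cubics} gives eight variables and the conjecture predicts seven.

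\begin{thebibliography}{FGOV25}

\bibitem[BDV24]{BDV24}
A.~Blatter, J.~Draisma, and E.~Ventura.
\newblock Implicitisation and parameterisation in polynomial functors.
\newblock {\em Found. Comput. Math.}, 24(5), 2024.

\bibitem[DES17]{DES17}
H.~Derksen, R.~H. Eggermont, and A.~Snowden.
\newblock Topological noetherianity for cubic polynomials.
\newblock {\em Algebra \& Number Theory}, 11(9):2197--2212, 2017.

\bibitem[Dra19]{Dra19}
J.~Draisma.
\newblock Topological Noetherianity of polynomial functors.
\newblock {\em J. Amer. Math. Soc.}, 32(3):691--707, 2019.

\bibitem[FGOV25]{FGOV25}
C.~Flavi, F.~Gesmundo, A.~Oneto, and E.~Ventura.
\newblock Polynomials of small slice rank and strength.
\newblock {\em arXiv:2509.12322}, 2025.

\bibitem[KP21]{KP21}
D.~Kazhdan and A.~Polishchuk.
\newblock Linear subspaces of minimal codimension in hypersurfaces.
\newblock {\em arXiv:2107.08080}, 2021.

\bibitem[LR05]{LR05}
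J.~M. Landsberg and C.~Robles.
\newblock Fubini's theorem in codimension two.
\newblock {\em arXiv:math/0509227}, 2005.

\bibitem[Met26]{Met26}
P.~Methawisal.
\newblock Linear-size coordinate subtensors for slice rank and partition rank.
\newblock {\em arXiv:2612.35562}, 2026.

\bibitem[PW22]{PW22}
A.~Polishchuk and C.~Wang.
\newblock Linear subspaces in cubic hypersurfaces.
\newblock {\em arXiv:2206.09121}, 2022.

\bibitem[Rog94]{Rog94}
E.~Rogora.
\newblock Varieties with many lines.
\newblock {\em Manuscripta Math.}, 82:207--226, 1994.

\bibitem[Seg48]{Seg48}
B.~Segre.
\newblock Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$ $S_k$, I and II.
\newblock {\em Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8)}, 5, 1948.

\end{thebibliography}

\end{document}
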